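# Hermitian characteristics for all parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every orbit of a parabolic subgroup of a complex reductive group in its isotropy or coisotropy representation contains an element with a Hermitian multiple characteristic. This settles the 22 cases in $\mathsf E_7$ and $\mathsf E_8$ left open by Tevelev.

## §0. Introduction

Fix a connected complex reductive group $G$ and opposite parabolic subgroups $P,P^-$ with common Levi subgroup $L$. The connected centre of $L$ defines a grading $\mathfrak g=\bigoplus\mathfrak g_\chi$ with $\mathfrak g_0=\mathfrak l$. A *weight* is a character $\chi\ne0$ with $\mathfrak g_\chi\ne0$. It is *positive* if $\mathfrak g_\chi$ lies in the nilradical $\mathfrak n$ of $\mathfrak p$. Both the $P$-module $\mathfrak n$ (the *coadjoint case*) and the $P^-$-module $\mathfrak g/\mathfrak p^-$ (the *adjoint case*) restrict to $L$ as $\bigoplus_{\chi>0}\mathfrak g_\chi$, so their elements decompose as $e=\sum e_\chi$.

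A *characteristic* of $x\in\mathfrak g_\chi$ is an element $h=[x,f]$ with $f\in\mathfrak g_{-\chi}$, $[h,x]=2x$ and $[h,f]=-2f$. A *multiple characteristic* of $e$ is a choice of a characteristic $h_\chi$ for each $e_\chi$. Let $\mathfrak k$ be the Lie algebra of a fixed maximal compact subgroup of $L$. The multiple characteristic is *Hermitian* if all $h_\chi$ lie in $i\mathfrak k$.

Tevelev [Te2] asked whether every $e$ has a conjugate with a Hermitian multiple characteristic. Our main result answers this question completely.

**Theorem 1.** *Let $G$ and $P$ be arbitrary. For every $e\in\mathfrak n$ (resp. $e\in\mathfrak g/\mathfrak p^-$) there is $p\in P$ (resp. $p\in P^-$) such that $\mathrm{Ad}(p)e$ has a Hermitian multiple characteristic.*

The problem reduces to simple groups. For these, [Te2, Theorem 1] proves the assertion with 22 exceptions: one parabolic subgroup of $\mathsf E_7$ and 21 of $\mathsf E_8$. They are numbered 38–59 there and are listed in §4 below. They were postponed to a sequel, and I know of no later treatment. We use Tevelev's theorem as it stands and prove all 22 cases, in both representations.

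Theorems 2 and 3 of [Te2] are deduced there for every pair $(G,P)$ satisfying Theorem 1, so they now hold without restriction. The first of them becomes the following statement.

**Theorem 2.** *Over any algebraically closed field of characteristic $0$, every $e\in\mathfrak n$ (resp. $e\in\mathfrak g/\mathfrak p^-$) has a conjugate with a multiple characteristic that generates a reductive algebraic Lie algebra.*

For classical groups one can take $p\in L$ by [Te2, §1]. This stronger assertion is false in general.

**Theorem 3.** *For some parabolic subgroup of $\mathsf E_8$, the element $p$ in Theorem 1 cannot always be chosen in $L$.*

We take from [Te2] the notion of an ample element and the idea of improving components by elementary unipotent transformations. Propositions 1 and 4 below are relatives of Propositions 1 and 4 there. The strategy of [Te2] is to make all components but one ample. We also allow two non-ample components, and construct a compact form that serves both (§2.6). A specialization lemma reduces most computations to a single small tensor.

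## §1. Ample Elements and Moves

**Definitions.**

* A *metric* is a maximal compact subgroup of $L$. It is chosen independently in each simple factor. For a factor $SL(A)$ it is given by a Hermitian scalar product on $A$.
* An element $x\in\mathfrak g_\chi$ is *Hermitian* for a metric with Lie algebra $\mathfrak k$ if it has a characteristic in $i\mathfrak k$. It is *ample* if it is Hermitian for all metrics.
* Homogeneous elements are *compatible* if they are Hermitian for a common metric. An element $e$ is *good* if its components are compatible.

All metrics are conjugate under $L$, so Theorem 1 says that every $e$ has a good conjugate. We need the following known facts.

**(F1)** Elements with commuting characteristics are compatible. In particular, $e$ is good if at most one component is non-ample.

**(F2)** If $2\chi$ is not a weight, all elements of $\mathfrak g_\chi$ are ample [Te1].

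**(F3)** The open $L$-orbit in $\mathfrak g_\chi$ is ample if its complement has codimension one ([Ka], [Te2, Proposition 2]).

**(F4)** The $\mathfrak g_\chi$ are irreducible, and $[\mathfrak g_\nu,\mathfrak g_\rho]=\mathfrak g_{\nu+\rho}$ whenever $\nu,\rho,\nu+\rho$ are weights [Ko].

**(F5)** Let $x\in\mathfrak g_\chi$ be a sum of root vectors, no two of whose roots differ by a root. These roots form a base of a subsystem, and the sum of its positive coroots is a characteristic of $x$.

From now on we consider the gradings of §4. By (F4) and multiplicity one, each bracket $\mathfrak g_\nu\times\mathfrak g_\rho\to\mathfrak g_{\nu+\rho}$ is, up to a non-zero scalar, the tensor product of the natural wedge, contraction or Clifford maps.

Throughout, $\dim B=\dim B'=3$ and $\dim C=\dim C'=2$, unless stated otherwise. The symbol $A_k$ denotes a $k$-dimensional subspace of $A$. Bases are written $a_i$ and dual bases $a^i$. We put $a_{ij}=a_i\wedge a_j$ and omit tensor signs between vectors.

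A *face* is the top eigenspace $E\subset\mathfrak g_\chi$ of a one-parameter subgroup $\lambda$ of $L$. It is a weight space for the smaller Levi subgroup $L^\lambda$. The unipotent radical of the parabolic subgroup of $L$ defined by $\lambda$ fixes $E$ pointwise. Conjugating $\lambda$ by this radical, we can make any given metric restrict to a metric of $L^\lambda$. So an element of $E$ is Hermitian if it is Hermitian for the restricted metric. In particular, (F3) applies to faces, and a face with $[E,E]=0$ consists of ample elements.

Most of our modules have the form $F\otimes\mathcal V$, where $SL(F)$ is a factor of $L$. Here $\mathcal V$ is a quadratic space, a space of matrices, a space of bivectors, or the half-spinor module $S$ of $\mathrm{Spin}_{10}$. Let $\Sigma\subset\mathbb P\mathcal V$ be the closed orbit. The *image* of $x\in F\otimes\mathcal V$ is $X=x(F^*)$. If $\dim F=2$, we call $x$ a *pencil*.

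We call $x$ a *secant* (resp. a *tangent*) if $\mathbb PX$ is a secant (resp. tangent) line of $\Sigma$ that does not lie on $\Sigma$. Secants form one orbit, and so do tangents. In a product of three spaces the tangents are conjugate to $a_1b_1c_2+a_1b_2c_1+a_2b_1c_1$, whichever factor is called $F$. Each secant or tangent line lies in a *quadratic face* of $\mathcal V$, on which $\Sigma$ cuts a smooth quadric. In the four cases these faces are $\mathcal V$ itself, $A_2\otimes B_2$, $\Lambda^2A_4$, and an $8$-dimensional subspace of $S$.

Applying (F2) and (F3) to faces gives the following list. For the open orbits involved, see [KW1, KW2].

**Lemma 1.** *The following tensors are ample.*

(A) *Those with $\dim X\le1$ or $\mathbb PX\subset\Sigma$.*

(B) *Those for which $X$ is a non-degenerate subspace of a quadratic face.*

(C) *Pencils of $3\times3$ matrices with squarefree determinant, pencils in $\Lambda^2A_6$ with squarefree Pfaffian, and pencils of $3\times2$ or $4\times3$ matrices having maximal rank at every point of $\mathbb P^1$.*

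(D) *Those with $X\subset\Lambda^2\mathbb C^5$, $\dim X=3$ and $\mathbb PX\cap\Sigma=\emptyset$.*

**Lemma 2.** *Suppose that $X$ lies in a quadratic face $V$, and let $X_0$ be its radical. Then $x$ is Hermitian if it maps the Hermitian complement of $x^{-1}(X_0)$ into the Hermitian complement of $X_0$. For any metric on $V$ this holds for some metric on $F$. For any metric on $F$ it holds for some metric on $V$.*

*Proof.* The first two assertions are established in the proof of the lemma on orthogonal groups in [Te2, §1]. For the third, the image of the Hermitian complement of $x^{-1}(X_0)$ is a non-degenerate subspace $X_1$. Choose a compact form of $SO(V)$ adapted to the decomposition of $V$ into $X_1$ and its bilinear complement. That complement contains $X_0$. ∎

Call a weight $\nu$ *admissible* if $\nu>0$ in the coadjoint case, or $\nu<0$ in the adjoint case. Put $e_\chi=0$ unless $\chi$ is a positive weight. For admissible $\nu$ and $z\in\mathfrak g_\nu$,

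$$(\exp z\cdot e)_\psi=e_\psi+[z,e_{\psi-\nu}]+\tfrac12[z,[z,e_{\psi-2\nu}]]+\cdots.\tag{1}$$

The *move* $\rho\to\psi$ is such a transformation with $\nu=\psi-\rho$. It is *linear* if $e_{\rho-k\nu}=0$ for all $k\ge1$. A linear move can replace $e_\psi$ by any element of $e_\psi+[\mathfrak g_\nu,e_\rho]$.

A subspace of $\mathfrak g_\psi$ is *sufficient* if each of its cosets contains an ample element. We say that $r\in\mathfrak g_\rho$ *controls* $\psi$ if $[\mathfrak g_{\psi-\rho},r]$ is sufficient. We say that $r$ *degenerates* to $r_0$ if $r_0\in\overline{Lr}$.

**Specialization Lemma.** *Let $r$ degenerate to $r_0$, and put $\nu=\psi-\rho$. Let $\mathcal S\subset\mathfrak g_\psi$ be a smooth locally closed subvariety consisting of ample elements. If $[\mathfrak g_\nu,r_0]$ meets $\mathcal S$ transversally at some point, then $r$ controls $\psi$. If moreover $\mathcal S$ is open, a generic element of each coset of $[\mathfrak g_\nu,r]$ is ample.*

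*Proof.* The map $(s,z)\mapsto s-[z,r_0]$ is a submersion at a point where it vanishes. After conjugating, $r$ is as close to $r_0$ as we wish. Then the image of $(s,z)\mapsto s-[z,r]$ contains a neighbourhood of $0$. Hence every coset meets $\mathbb C^*\mathcal S$, which consists of ample elements. ∎

## §2. Pencils and Their Deformations

### 2.1. Quadratic Spaces

**Proposition 1.** *Let $V$ be a quadratic space of even dimension. The following subspaces of $\mathrm{Hom}(U,V)$ are sufficient.*

(A) *$\mathrm{Hom}(U/U_0,V)$, where $U_0$ is a hyperplane and $\dim V=4$.*

(B) *$\mathrm{Hom}(U/\mathbb Cu,I)$, where $u\ne0$ and $I$ is maximal isotropic.*

*Proof.* Let $y\in\mathrm{Hom}(U,V)$.

(A) If $y(U_0)$ is isotropic or non-degenerate, make it the whole image. Otherwise its radical is a line, and adding one vector makes it non-degenerate.

(B) Let $\bar y:U\to V/I=I^*$ be the induced map, let $J$ be its image, and put $v=y(u)$.

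Suppose $v\notin I$. The coset contains $s\bar y$ for every linear section $s:J\to V$ with $s(\bar v)=v$. These sections induce all quadratic forms on $J$ that take the value $(v,v)$ at $\bar v$. One of them is zero or non-degenerate.

Suppose $v\in I$. Then we can obtain the image $s(J)+\mathbb Cv$ for any section $s$. It can be made isotropic if $v$ annihilates $J$, and non-degenerate otherwise. ∎

### 2.2. Kronecker's Theorem

We use the normal forms of pencils of matrices and of skew matrices [Ga, Ch. XII].

A pencil $x\in A\otimes B\otimes C$ is a *hook* if there are decompositions $A=\mathbb Ca\oplus A^\circ$ and $B=\mathbb Cb\oplus B^\circ$ such that
$$x=a(b_1c_1+b_2c_2)+(a_1c_1+a_2c_2)b,\qquad a_i\in A^\circ,\ b_i\in B^\circ.$$
Some of the $a_i,b_i$ may vanish. By Kronecker's list and Lemma 1, a non-ample pencil of matrices of rank at most $2$ is a tangent or a hook.

A pencil in $\Lambda^2A$ is *tame* if its image lies in some $\Lambda^2A_4$. Lemma 2 applies to tame pencils. If $\dim A=5$, the other pencils form two orbits:
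$$\text{special: }(a_{12}+a_{34})c_1+a_{15}c_2,\qquad \text{general: }(a_{13}+a_{24})c_1+(a_{14}+a_{25})c_2 .$$
The general pencils are those whose image is a line missing $\Sigma$. They form the open orbit.

**Proposition 2.** *Let $x\in F\otimes\mathcal V$ be non-ample.*

(A) *If $x$ is a pencil in $A\otimes B$ containing a matrix of rank $3$, it degenerates to $(a_1b_1+a_2b_2+a_3b_3)c_1+a_1b_2c_2$.*

(B) *If $x$ is a non-tame pencil in $\Lambda^2A$, it degenerates to a special pencil in $\Lambda^2A_5$.*

(C) *If $x$ is a pencil, it is a tangent or degenerates to a secant.*

(D) *In all cases $x$ degenerates to a tangent.*

*Proof.* Projections onto faces are degenerations.

(A) A generic projection of $A$ onto $A_3$ gives a pair of matrices $(1,M)$ with $M$ non-scalar. It degenerates to $(1,E_{12})$.

(B) Let $X=\langle\omega,\omega'\rangle$ with $\omega$ of maximal rank. For a generic $4$-dimensional $U\subset A^*$, the form $\omega$ is non-degenerate on $U$ and $\omega'(U)\not\subset\omega(U)$. Indeed, the inclusion would make $x$ tame if $\operatorname{rk}\omega=4$, and would make $\omega'$ proportional to $\omega$ if $\operatorname{rk}\omega>4$. Enlarge $U$ by a covector that kills $\omega(U)$ but not $\omega'(U)$. The restricted pencil has no common kernel, so it is special or general.

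(C) For quadratic spaces this is clear. Deleting summands from a special pencil, a non-ample hook, or the tensor in (A) produces a secant. This covers matrices and bivectors.

For spinors, let $\gamma:S\times S\to\mathbb C^{10}$ be the invariant symmetric map. Projections onto quadratic faces give the quadratic forms $(\theta,\gamma(s,s))$ with $\theta$ isotropic. If one of them is non-degenerate on $X$, we obtain a secant. Otherwise their discriminant, a quadratic form of rank at most $3$ in $\theta$, vanishes on the isotropic cone and hence identically. Then $\gamma(s,s)=\ell(s)^2v$ on $X$ for a linear form $\ell$, so $x$ is a tangent.

(D) First degenerate $\mathbb PX$ to one of its lines that does not lie on $\Sigma$. The arguments for (B) and (C) show that such a line is a tangent or degenerates to a secant, and a secant degenerates to a tangent. ∎

### 2.3. Exterior Products

**Proposition 3.**

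(A) *Suppose a bracket has the form $(\Lambda^kA\otimes M')\times(A\otimes M)\to\Lambda^{k+1}A\otimes M''$. Let $r\in A\otimes M$, $\alpha\in A^*$ and $H=\ker\alpha$. If multiplication by $r(\alpha)$ maps $M'$ onto $M''$, then*
$$\Lambda^{k+1}A\otimes M''=\Lambda^{k+1}H\otimes M''+[\Lambda^kH\otimes M',r].$$

(B) *Let $\dim A=5$, let $\omega\in\Lambda^2A$ have rank $4$, and let $a$ lie outside its support. Then $\Lambda^3A=\omega\wedge A+a\wedge\Lambda^2A$. Pencils in $a\wedge\Lambda^2A\subset\Lambda^3A=\Lambda^2A^*$ are tame.*

(C) *If $\omega,\omega'\in\Lambda^2A$ span a line not on $\Sigma$, their four contractions with two generic covectors are linearly independent.*

*Proof.* For (A), contract with $\alpha$. For (B), reduce modulo $a$. For (C), it suffices to consider the tangent $\langle a_{12}+a_{34},a_{13}\rangle$, where $a^1$ and $a^3$ work. ∎

### 2.4. The Segre Threefold

The variety $\Sigma=\mathbb P^2\times\mathbb P^1\subset\mathbb P(B\otimes C)$ is cut out by quadrics. Its hyperplane sections are reduced cubic surfaces. A $\mathbb P^3$ that meets it in a surface either equals $\mathbb P(B_2\otimes C)$ or contains a plane $\mathbb P(B\otimes c)$.

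**Proposition 4.**

(A) *If $W\subset B\otimes C$ and $\dim W\ge2$, then $F\otimes W$ is sufficient in $F\otimes B\otimes C$.*

(B) *Let $\dim A=5$ and $u=a_3c_1+a_4c_2$. Then $B\otimes(\langle a_1,a_2\rangle\otimes C+\mathbb Cu)$ is sufficient in $A\otimes B\otimes C$.*

(C) *Let $\dim A=5$ and $x=M_1c_1+M_2c_2\in A\otimes B\otimes C$ with $\operatorname{rk}M_2=3$. Suppose that $I_0=x(\operatorname{Ann}A_3)\subset B\otimes C$ is not a line on $\Sigma$. Then $x+A_3\otimes B\otimes c_1$ contains an ample element.*

*Proof.* (A) We may assume $\dim W=2$. The image $X$ can be replaced by any complement of $W$ in $J=X+W$. If $\dim J\le3$, use Lemma 1(A). If $\dim J=5$, a generic complement meets $\Sigma$ in three distinct points and gives a $3\times3$ pencil with squarefree determinant. If $\dim J=6$, it gives a generic $4\times3$ pencil.

Let $\dim J=4$. If $\dim(\mathbb PJ\cap\Sigma)\le1$, take a generic line, which misses $\Sigma$, and use Lemma 1(C). If $J=B_2\otimes C$, take a generic secant. Suppose $J\supset B\otimes c$. If $W\not\subset B\otimes c$, take a line in this plane that avoids $\mathbb PW$. Otherwise join a generic point of the plane to a decomposable point of $\mathbb PJ$ outside it.

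(B) Reduce $x$ to a map $B^*\to\langle a_3,a_4,a_5\rangle\otimes C$. Its image can be replaced by any complement of $u$ in $J=x(B^*)+\mathbb Cu$. Note that $u\notin\Sigma$.

The case $\dim J\le2$ is clear. If $\dim J=3$, take a line missing $\Sigma$, or a generic chord of a curve in $\mathbb PJ\cap\Sigma$. If $\dim J=4$ and $\mathbb PJ\cap\Sigma$ contains a plane or a smooth quadric, take that plane or a generic plane respectively.

In the remaining case a generic plane meets $\Sigma$ in a finite set. Then $x:B^*\otimes C^*\to A$ kills only finitely many decomposable tensors, up to scalars. Add $a_1p$, where $p\in B\otimes C$ vanishes on none of them. The result is a $4\times3$ pencil of constant rank $3$.

(C) If $I_0=0$, the coset contains $M_2c_2$. Let $I_0\ne0$. By hypothesis, $\mathbb P(\operatorname{Ann}I_0)$ meets the dual Segre threefold in codimension at least $2$, so it contains a line missing that threefold. The annihilator $I\supset I_0$ of this line has dimension $4$. It projects onto $B\otimes c_2$ with a one-dimensional kernel $K$.

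Hence the coset contains maps $A^*\to I$, and they can be altered by any map $A^*/\operatorname{Ann}A_3\to K$. One of them is non-zero on $\ker M_2$. This is automatic if $\ker M_2=\operatorname{Ann}A_3$, and can be arranged otherwise. Such a map is onto $I$, so it is a $4\times3$ pencil of constant rank $3$. ∎

### 2.5. Determinants and Pfaffians

There are five orbits in $\Lambda^3\mathbb C^6$. Three meet a face with $[E,E]=0$, and one is open with a quartic complement. Thus a non-ample trivector is conjugate to
$$\phi=a_{126}+a_{234}+a_{315}.$$

**Proposition 5.**

(A) *If $W\subset B\otimes B'$ and $\dim W\ge4$, each coset of $W\otimes C$ contains an ample pencil with a matrix of rank at least $2$.*

(B) *Let $\dim A=6$ and $W=\{i_\alpha\phi:\alpha\in A^*\}$. Then $W\otimes C$ is sufficient in $\Lambda^2A\otimes C$.*

*Proof.* Put $J=X+W$. If $\dim J/W\le1$, the pencil reduces to a single generic element of $J$. In (A) this element has rank at least $2$, since $\dim J\ge4$. So let $\dim J/W=2$. A generic element of the coset spans a generic line of $\mathbb PJ$. It is ample if the determinant, resp. the Pfaffian, is non-zero and squarefree on $J$.

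(A) Suppose that it is not. Then there is a hyperplane $J_1\subset J$ of singular matrices whose adjugates annihilate $J$ under the trace pairing. We have $\dim J_1\ge5$. By the classification of spaces of matrices of rank at most $2$ [At, EH], in suitable bases $J_1$ is supported on two rows, on two columns, or on one row and one column.

In the last case the adjugates span a $4$-dimensional space, which contradicts $\dim J\ge6$. In the other cases they span the annihilator of the two rows or columns. So $J$ is the space of all $2\times3$ or $3\times2$ matrices, and a generic line in it is ample.

(B) Write a bivector as a skew matrix with diagonal $3\times3$ blocks $s,t$ and upper right block $M+m$, where $M$ is symmetric and $m$ is skew. Then $W$ is given by $M=t=0$. Identify skew $3\times3$ matrices with vectors. The Pfaffian vanishes on $W$, and its part linear in $(M,t)$ is
$$\pm m^{\mathsf T}Mm\pm\det(s,m,t).$$
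This quadratic form on $W$ is non-zero whenever $(M,t)\ne0$.

So in coordinates $\tau_1,\tau_2$ on $J/W$, the lowest term of the Pfaffian is $\tau_1q_1+\tau_2q_2$, with $q_1,q_2$ linearly independent quadratic forms. This term is squarefree. Therefore the Pfaffian is squarefree on $J$. ∎

### 2.6. Two Non-ample Components

**Proposition 6.** *Let $\dim A=5$ and $\dim B\in\{2,3\}$. Let $x\in A\otimes B\otimes C$ be a hook, written as in §2.2. If $y\in\Lambda^2A_4\otimes B^*$ and $a\notin A_4$, then $x$ and $y$ are compatible.*

*Proof.* Choose a metric on $B$ with $b\perp B^\circ$. By Lemma 2, choose a metric on $A_4$ that makes $y$ Hermitian. Write $A^\circ=\ker\alpha$ with $\alpha(a)=1$. Extend the metric to $A$ by $\langle\,\cdot\,,a\rangle=\varepsilon\alpha$. The extension is positive definite for small $\varepsilon>0$, and $a\perp A^\circ$.

The two summands of $x$ induce two semidefinite Hermitian forms on $C^*$. Diagonalizing them simultaneously, we may assume $a_1\perp a_2$ and $b_1\perp b_2$. Declare $c_1\perp c_2$. Now $x$ is a sum of basis tensors for orthogonal bases, and any two of them differ in at least two factors. It is Hermitian by (F5). ∎

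For pencils in $\Lambda^2\mathbb C^5$ we need two criteria. Both come from applying (F5) to the normal forms.

*General pencils.* The image $Y$ of a general pencil lies in $\Pi\wedge A$ for a unique plane $\Pi$. In the normal form $\Pi=\langle a_1,a_2\rangle$. The characteristic is scalar on $C$ and has two eigenspaces in $A$, namely $\Pi$ and $\langle a_3,a_4,a_5\rangle$. The pencil is Hermitian if and only if
$$Y\subset\Pi\wedge\Pi^\perp.\tag{2}$$
The condition is necessary because all characteristics are conjugate under the stabilizer. If it holds, the element of $1+\mathrm{Hom}(A/\Pi,\Pi)$ taking $\langle a_3,a_4,a_5\rangle$ to $\Pi^\perp$ fixes the pencil and makes the characteristic Hermitian.

*Special pencils.* Put $\omega=a_{12}+a_{34}$, $p=a_{15}$, $a=a_1$ and $H=\langle a_1,a_3,a_4,a_5\rangle$. The characteristic of $\omega c_1+pc_2$ is diagonal on $C$ and scalar on each of $\mathbb Ca_1$, $\mathbb Ca_2$, $\langle a_3,a_4,a_5\rangle$. Given a metric on $A$, put $\alpha=\langle\,\cdot\,,a\rangle/\langle a,a\rangle$, and let $n\in a_2+H$ be orthogonal to $H$. The pencil is Hermitian for some metric on $C$ provided that
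$$n\equiv a_2+\alpha(a_3)a_4-\alpha(a_4)a_3\pmod{\langle a_1,a_5\rangle}.\tag{3}$$
Indeed, (3) means that $n=i_\alpha(\omega+tp)$ for some $t$. Then $\omega+tp\in a\wedge n+\Lambda^2(H\cap a^\perp)$. So the pencil has its normal form in the basis $c_1,c_2-tc_1$ of $C$ and a basis of $A$ adapted to $\mathbb Ca\oplus\mathbb Cn\oplus(H\cap a^\perp)$.

**Proposition 7.** *Let $\dim A=5$, $x\in\Lambda^2A\otimes C$ and $y\in\Lambda^2A\otimes C'$.*

(A) *If $x$ is special and $y$ is general, they are compatible.*

(B) *For any $x$ and $y$, the coset $y+X\otimes C'$ contains an element compatible with $x$.*

*Proof.* (A) The complements $T$ of $\Pi$ in $A$ form an affine space. Each $\eta\in\Pi\wedge A$ defines an affine function on it, namely its component in $\Lambda^2\Pi$ along $\Pi\wedge T$. This function determines $\eta$. Condition (2) consists of two such affine equations for $T=\Pi^\perp$.

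Their linear parts remain independent on $\{T\ni a\}$ if $a\notin\Pi$, and on $\{T\subset H\}$ if $a\in\Pi\not\subset H$. Indeed, a bivector giving a constant function there lies in $\Lambda^2(\Pi+\mathbb Ca)$, resp. in $a\wedge A$. It is therefore decomposable, whereas $\mathbb PY$ misses $\Sigma$. We distinguish three positions.

*Let $a\notin\Pi$.* For $T\ni a$, choose a metric $\bar g_T$ on $A/\mathbb Ca$ that makes $\Pi$ orthogonal to $T/\mathbb Ca$. It determines $n$ modulo $a$. Choose $\alpha_T$ with $\alpha_T(a)=1$ satisfying (3). Both choices can be made smoothly in $T$. The metrics $\bar g_T+\varepsilon|\alpha_T|^2$ satisfy (3) for all $\varepsilon>0$. The complement $\Pi^\perp$ depends smoothly on $(T,\varepsilon)$ and equals $T$ at $\varepsilon=0$. By the implicit function theorem, (2) has a solution with small $\varepsilon>0$.

*Let $a\in\Pi\not\subset H$.* For $T\subset H$, choose smoothly a metric on $H$ with $a\perp T$. Choose $n$ by (3), and declare $n\perp H$ and $|n|^2=1/\varepsilon$. Again $\Pi^\perp$ is smooth in $(T,\varepsilon)$ and equals $T$ at $\varepsilon=0$, so the same argument applies.

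*Let $a\in\Pi\subset H$.* Now $p\in\Pi\wedge A$ and $p\notin Y$. Hence there is $T$ with $Y\subset\Pi\wedge T$ and $p\notin\Pi\wedge T$. Let $\alpha,\beta$ be a basis of $\operatorname{Ann}T$ with $\alpha(a)=1$ and $\beta(a)=0$. Since $p(\alpha,\beta)\ne0$, we can choose $t$ with $(\omega+tp)(\alpha,\beta)=0$. Then $n=i_\alpha(\omega+tp)$ lies in $T$. Any metric for which
$$A=\mathbb Ca\oplus(\Pi\cap\ker\alpha)\oplus(T\cap H)\oplus\mathbb Cn$$
is orthogonal satisfies (2) and (3).

(B) If one of the pencils is tame, they are compatible by Lemma 2. So we may assume that $x$ is not tame and that $J=X+Y$ has dimension $4$. We can replace $Y$ by any complement of $X$ in $J$.

The Grassmannian $\Sigma$ has codimension $3$, so it meets $\mathbb PJ$. If $x$ is general, choose $\mathbb PY$ through a point of this intersection. Then $y$ is tame or special. If $x$ is special and the intersection has dimension at most $1$, a generic $Y$ is general. If the intersection contains a surface, a generic chord of it misses $\mathbb PX$ and is tame. In each case Lemma 2 or (A) applies. ∎

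*Proof of Theorem 3.* In Case 6 of §4, take a parabolic subgroup for which $(1,0)$ and $(0,1)$ are positive. Put
$$e=(a_{13}+a_{24})c_1+(a_{14}+a_{25})c_2+(a_{12}+a_{13}+a_{24})c'_1+(a_{14}+a_{25})c'_2 .$$
Both components are general pencils with $\Pi=\langle a_1,a_2\rangle$. If they were compatible, (2) would give $a_{12}\in\Pi\wedge\Pi^\perp$, which is impossible. ∎

## §3. $\mathsf E_7$ and $\mathsf E_8$: The Remaining Cases

We group the parabolic subgroups by the type of $L$, as in §4. By (F2), only components $e_\chi$ for which $2\chi$ is a weight need attention. We denote them by $x,y,v,w$, and use the same letters for their weights when naming moves.

Assume that no conjugate of $e$ is good. *Whatever we deduce about $e$ then holds for all its conjugates.* Each case ends by producing a good conjugate.

Unless stated otherwise, a move is linear and makes its target ample. Admissibility, linearity, and the preservation of components already treated are read off from (1), the table, and the vanishing established so far.

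The notation $\rho\to\psi_1,\psi_2$ means successive moves. The following remark is often used for them. Order the characters in any way compatible with addition, and let $e_\rho$ be the first non-zero component. Then an admissible move $\rho\to\psi$ with $\psi$ after $\rho$ is linear and fixes all components before $\psi$.

In Cases 1–4 we change signs of the coordinates so that $(1,0)$ and $(0,1)$ are positive. At worst this dualizes the modules. Put $x=e_{(1,0)}$, $w=e_{(0,1)}$ and $r=e_{(2,-1)}$. Exactly one of $w\to x$ and $x\to w$ is admissible. The first is always linear. If the second is admissible, then $r\to x$ is admissible and linear. If moreover $r=0$, then $x\to w$ is linear and fixes $x$.

### Case 1: $\mathsf D_6$

Here $x\in\Lambda^{\rm ev}A$ and $w\in\Lambda^{\rm odd}A$, with $\dim A=6$. By symmetry we may assume that $x\to w$ is admissible. As for trivectors, only the orbit of codimension one among the five orbits of half-spinors [Ig] can be non-ample. So $x=a_{12}+a_{34}+a_{56}$, and the move changes $w$ by $A+x\wedge A$.

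If the component of $w$ in $\Lambda^5A$ vanishes, reduce $w$ to $\Lambda^3A$. Then $w$ is an eigenvector of the characteristic $h$ of $x$ given by (F5). It therefore has a characteristic commuting with $h$, and (F1) applies.

Otherwise use $Sp(x)$ to make that component $a_{23456}$. Put $u=a_2+a_{134}+a_{156}\in A+x\wedge A$. By weights, the differential at $u$ of the invariant quartic $q$ is a multiple of the coordinate of $a_{23456}$. The multiple is non-zero, since $u$ lies in the orbit of codimension one. So $q(w+tu)$ has a non-zero term in $t^3$, and $w+tu$ is ample for generic $t$.

### Case 2: $\mathsf D_5+\mathsf A_1$

Here $x\in S\otimes C$ and $w\in V\otimes C$ are both non-ample. Clifford multiplication by a non-isotropic vector is invertible, so $w\to x$ can remove one of the two spinors of $x$. The same is true of $r\to x$ if $r\ne0$. It remains to show that $x$ controls $w$.

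Write $S=\Lambda^{\rm ev}\mathbb C^5$ and $V=\mathbb C^5\oplus\Lambda^4\mathbb C^5$. If $x=1\cdot c_1+(a_{12}+a_{34})c_2$ is a tangent, its brackets with $\Lambda^2\mathbb C^5$ fill $\Lambda^4\mathbb C^5\otimes c_2$. Apply Proposition 1(B). Otherwise $x$ degenerates to the secant $1\cdot c_1+a_{1234}c_2$. Its bracket with $a_{15}+a_{2345}$ has the non-degenerate image $\langle a_{2345},a_1\rangle$. Apply the Specialization Lemma.

### Case 3: $\mathsf A_5+\mathsf A_1$

Here $x\in\Lambda^2A\otimes C$ and $w\in\Lambda^3A$ are non-ample. Since $C$ does not occur in $w$, Lemma 2 shows that $x$ is not tame. If $w\to x$ is admissible, use Proposition 5(B). Suppose that it is not.

If $r\in A$ is non-zero, we can change $x$ by $(r\wedge A)\otimes C$. Reduce it to $\Lambda^2A_5$ with $r\notin A_5$, where it must be special or general. Its five sub-Pfaffians are binary quadrics whose span contains $\tau_1^2$ and $\tau_1\tau_2$ in suitable coordinates. Adding an element of $(r\wedge A)\otimes C$ makes the Pfaffian any combination of them with linear coefficients. So it can be made squarefree.

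If $r=0$, degenerate $x$ to the secant $\langle a_{12},a_{34}\rangle$. Its product with $A$ contains the generic trivector $a_{125}+a_{346}$. Hence $x$ controls $w$.

### Case 4: $\mathsf A_3+\mathsf A_2+\mathsf A_1$

Here $x\in A\otimes B\otimes C$, $w\in\Lambda^2A\otimes C$ and $y=e_{(2,0)}\in\Lambda^2A\otimes B^*$. By Lemma 2, $y$ and $w$ are always compatible. So $x$ is non-ample.

*$x$ controls $w$.* For the tangent $x_0=a_1b_1c_2+a_1b_2c_1+a_2b_1c_1$, the move adds any element of $(a_1\wedge A)\otimes c_1$, and Proposition 1(B) applies. For the secant $a_1b_1c_1+a_2b_2c_2$, it can add the generic element $a_{13}c_1+a_{24}c_2$. Now use Proposition 2(C) and the Specialization Lemma.

*A generic move $x\to y$ makes $y$ ample in the coadjoint case.* Indeed,
$$[a_3b_3c_2+a_4b_3c_1+a_4b_2c_2,\;x_0]\ \text{ has image }\ \langle a_{13},\,a_{23}\pm a_{14},\,a_{24}\rangle,\tag{4}$$
which is non-degenerate.

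A non-ample $w$ controls $x$, because a form of rank $4$ can remove one matrix of the pencil $x$. A non-zero $r\in B^*\otimes C$ controls $x$ by Proposition 4(A). Since $x$ is never ample, we conclude that $w$ is ample in some conjugate, whichever of the two moves is admissible.

*Coadjoint case.* Start with $w$ ample. If $e_{(i,1)}=0$ for all $i<0$, then $x\to y$ fixes $w$. Otherwise let $i$ be minimal with $e_{(i,1)}\ne0$. The move $(i,1)\to w$ can add any element of $\Lambda^2A\otimes c$ if $i=-2$. If $i$ is odd, it adds $W\otimes C$, where $W$ contains a maximal isotropic subspace.

If $i\le-2$, apply $x\to y$ and then $(i,1)\to w$, which fixes $y$. If $i=-1$, the two moves have the same weight, and a generic $z$ serves both. Indeed, in a subspace containing a maximal isotropic one, a generic plane is isotropic or non-degenerate.

*Adjoint case.* It suffices to show that $y$ is always ample. Otherwise $y(b)$ is non-isotropic for some $b\in B$. Take $z\in A^*\otimes\operatorname{Ann}b\otimes C$, of weight $(-1,0)$. Since $\Lambda^2\operatorname{Ann}b=\mathbb Cb$, all terms of (1) for $x$ of order at least $2$ in $z$ lie in $A\otimes b\otimes C$. Modulo this subspace, $z\mapsto[z,y]$ is the bijection given by $y(b)$. So $x$ can be moved into $A\otimes b\otimes C$, where it is ample.

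The parabolic subgroup 40 of $\mathsf E_7$ has only the weights $(i,0)$. The same proof applies with $w$ omitted.

### Case 5: $2\mathsf A_2+2\mathsf A_1$

Using the symmetries of the square, assume that $(1,0)$ and $(-1,1)$ are positive. This fixes the signs of all weights except $\pm(-2,1)$. Put
$$x=e_{(1,0)}\in B\otimes B'\otimes C,\qquad y=e_{(0,1)}\in B\otimes B'^*\otimes C',$$
$$v=e_{(1,1)}\in B^*\otimes C\otimes C',\qquad w=e_{(-1,1)}\in B'\otimes C\otimes C'.$$
The element $e$ is good if three of these are ample. By Lemma 2 it is also good if $x$ and $y$ are ample.

Suppose that $\mathfrak g_\psi=F\otimes D\otimes E$ with $\dim D=3$ and $\dim E=2$, and that $SL(F)$ acts trivially on $\mathfrak g_\rho$. Then $[\mathfrak g_{\psi-\rho},s]=F\otimes W$ for $s\in\mathfrak g_\rho$. For a highest weight vector $s$, the space $W$ is a product of subspaces of $D$ and $E$. It is a line only if $\mathfrak g_\rho=F'\otimes D\otimes E$. Outside this situation, every $s\ne0$ controls $\psi$, by semicontinuity and Proposition 4(A).

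This rule covers all the moves below, with two groups of exceptions.

* For $x\to w$ and $w\to x$, the space $W$ is the image of the source in $B'\otimes C$. So control holds when this image has dimension at least $2$, in particular when the source is non-ample.
* For $(0,2)\to y$, $x\to y$ and $y\to x$, we use Proposition 5(A). Its space $W$ has dimension $4$ for a highest weight vector of $\mathfrak g_{(0,2)}$, where $W=B_2\otimes B_2'^*$. It also has dimension $4$ for a tangent $x$, where $W=b_1(b_1'\wedge B')+\{b_1(b'_2\wedge u)+b_2(b'_1\wedge u):u\in B'\}$. So control holds for $e_{(0,2)}\ne0$ and for non-ample $x$ or $y$.

*Coadjoint case.* Suppose that $x$ is ample. Moves of weight $(i,0)$ fix it. If $e_{(-2,1)}$ or $w$ is non-zero, the first non-zero one makes $y$ ample. Otherwise use $y\to v$, which keeps $w=0$. Hence $x$ is never ample.

If $(-2,1)>0$, use $x\to w,y,v$. If $(2,-1)>0$, then $e_{(2,-1)}=0$ and $w$ is always ample, since otherwise $x$ could be made ample. Use $x\to y,v$.

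*Adjoint case.* Order the weights $(i,j)$ by decreasing $j$, then by decreasing $i$. According to the first non-zero component, use
$$(0,3)\to v,y,w;\qquad(2,2)\to y,x;\qquad(1,2)\to y,x;\qquad(0,2)\to v,y,w.$$
So these four components vanish. Next, $(2,1)\to y,x$ shows that $e_{(2,1)}=0$. Then $v\to y,x$ shows that $v=0$. It now suffices to make two of $x,y,w$ ample. The moves $(-1,2)\to y,w$ show that $e_{(-1,2)}=0$.

Let $(-2,1)>0$. The moves $(-2,2)\to y,w$ show that $e_{(-2,2)}=0$. Then $y\to w,x$ shows that $y$ is always ample. Finally use $w\to x$.

Let $(2,-1)>0$. If $y$ is non-ample, use $y\to x$ to obtain an ample $x$ containing a matrix of rank at least $2$. Then $x\to w$ makes $w$ ample and fixes $x$. So $y$ is always ample, and $x\to w$ finishes the case.

### Case 6: $\mathsf A_4+2\mathsf A_1$

By symmetry, assume that $(1,1)$ and $(-1,1)$ are positive. Put
$$y=e_{(0,1)}\in\Lambda^2A\otimes C',\qquad v=e_{(1,1)}\in A^*\otimes C\otimes C'=\mathrm{Hom}(A,C\otimes C').$$
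Let $x$ be the component at whichever of $\pm(1,0)$ is positive. By Lemma 2, $e$ is good if $v$ is ample and one of $x,y$ is tame. We need the following controls.

1. *Non-ample elements of weight $(1,0)$ or $(0,1)$ control $(1,1)$.* A form $\omega$ of rank $4$ satisfies $\omega\wedge\Lambda^2A=\Lambda^4A$, so it removes one matrix of $v$.
2. *Non-ample elements of weight $(-1,0)$ control $(1,1)$.* By Proposition 3(C), $v$ can be made surjective.
3. *A non-ample $v$ controls $(1,0)$ and $(0,1)$.* Apply Proposition 3(A) to $A^*$, choosing $a$ with $v(a)$ invertible.
4. *Non-zero elements of weight $(0,2)$, $(2,1)$, $(1,2)$, $(3,2)$, $(2,3)$ control $(1,1)$.* For $(0,2)$ use Proposition 1(A). For $(2,1)$ and $(1,2)$, use Proposition 1(B) in rank one and 1(A) in rank two. The last two weights remove one matrix of $v$.
5. *Non-zero elements of weight $(0,2)$, $(2,3)$, $(-1,1)$ control $(0,1)$, and those of weight $(-1,1)$ control $(-1,0)$.* The first moves $y\in\Lambda^3A^*\otimes C'$ into the third exterior power of a hyperplane. The others remove one form of the pencil.

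In the adjoint case, $(0,2)\to y,v$ shows that $e_{(0,2)}=0$.

**Case 6A: $(1,0)>0$.**

*Coadjoint case.* If $x$ is non-ample, use $x\to y$ and Proposition 7(B) to make $x$ and $y$ compatible. Then apply $x\to v$, which fixes both. If $x$ is ample, use $(-1,1)\to y$ when $e_{(-1,1)}\ne0$, and $y\to v$ otherwise.

*Adjoint case.* The move $y\to x$ fixes $v$ and $y$. By Proposition 7(B) it can make $x$ and $y$ compatible. So $v$ is never ample. By control 4, $e_{(2,1)}=e_{(1,2)}=0$. Now use $v\to y,x$.

**Case 6B: $(-1,0)>0$.** Here $x\in\Lambda^2A^*\otimes C$. We first prove:

$(*)$ *If $v$ is never ample, then $x$ and $v$ are compatible in some conjugate.*

If $(2,1)$ is admissible, then $x$ is ample by control 2. Otherwise $(-2,-1)$ is admissible, and $e_{(3,2)}=0$ by control 4. So $v\to x$ is linear and fixes $v$. If $v$ is a tangent, apply Lemma 2 with $F=C'$. Otherwise $v$, viewed as a pencil of matrices in $A^*\otimes C$, is a hook. Proposition 3(A) moves $x$ into the exterior square of a generic hyperplane of $A^*$, and Proposition 6 applies. This proves $(*)$.

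*Coadjoint case.* Suppose that $v$ is ample. Then $x$ is non-ample, so its pairing with some $c\in C$ has rank $4$. Take $z\in A^*\otimes c\otimes C'$, of weight $(1,1)$. This move fixes $v$. The higher terms of (1) for $y$ vanish because $c\wedge c=0$. By Proposition 3(B), $y$ can be made tame, and $e$ becomes good.

So $v$ is never ample, and $e_{(2,1)}=0$ by control 4. Apply $(*)$ and then $v\to y$, which fixes $x$ and $v$.

*Adjoint case.* The moves $(2,3)\to v,y$ and $(-1,1)\to y,x$ show that $e_{(2,3)}=e_{(-1,1)}=0$. If $e_{(1,2)}\ne0$, it lets us change $y$ by $(a\wedge A)\otimes C'$ for some $a\ne0$, and so make $y$ tame. Then $(1,2)\to v$ fixes $y$. Hence $e_{(1,2)}=0$.

Suppose that $y$ is non-ample, and choose a generic $a\in A$. By Proposition 3(B), a move $y\to x$ achieves $a\wedge x=0$, where we view $x$ in $\Lambda^3A\otimes C$. This move fixes $y$.

Next take a generic $z\in(a\wedge A)\otimes C$, of weight $(1,0)$. It preserves $a\wedge x=0$ and adds $[z,y]$ to $v$. By Proposition 3(C), applied in $A/\mathbb Ca$, the new $v$ is surjective. Thus $v$ is ample and $x$ is tame.

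So $y$ is always ample. Then $v$ is never ample, and $(*)$ finishes the case.

In Cases 7–10 the grading is by integers. Put $x=e_1$ and $y=e_2$.

### Case 7: $\mathsf D_5+\mathsf A_2$

Here $x\in S\otimes B$ and $y\in V\otimes B^*$.

Under $\mathrm{Spin}_6\times\mathrm{Spin}_4$, the module $S$ contains $\mathbb C^4\otimes\mathbb C^2$. On this summand, $\gamma$ is the natural map to $\Lambda^2\mathbb C^4\subset V$. So (4) and the Specialization Lemma show that a non-ample $x$ controls $y$. This proves the coadjoint case.

The adjoint case is proved as in Case 4. Choose $b$ with $y(b)$ non-isotropic. Then a suitable $z\in S^*\otimes\operatorname{Ann}b$ moves $x$ into $S\otimes b$.

### Case 8: $\mathsf A_4+\mathsf A_3$

Here $x\in\Lambda^2A\otimes N$ and $y\in\mathrm{Hom}(A,\Lambda^2N)$ are non-ample.

*Coadjoint case.* Put $W=[\mathfrak g_1,x]$. We claim that $y+W$ contains either an ample element, or an injective $y'$ whose image has radical $\mathbb Cu$, $u=y'(a)$, such that
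$$\mathrm{Hom}(A/\mathbb Ca,\mathbb Cu)\subset W.$$
This suffices. In the second situation, choose a metric for which $x$ is Hermitian. Then correct $y'$ so that it maps $a^\perp$ into $u^\perp$, and apply Lemma 2.

The claim is invariant under conjugation and under rescaling the coset. So we may assume that $x$ is close to the tangent $x_0=(a_{12}+a_{34})n_1+a_{13}n_2$, and that $y$ is close to
$$y_0=[a_{25}n_3+a_{45}n_4+a_{12}n_2,\;x_0].$$
Up to non-zero scalars, $y_0$ sends $a_1,\dots,a_5$ to $n_{13},n_{24},n_{14},n_{23},n_{12}$.

Suppose that the coset has no ample element. Then the Gram determinant vanishes on it. The map $y$ is injective, and the radical of its image is spanned by $u=y(a)$ with $a$ close to $a_5$. Differentiating the determinant gives $(\eta(a),u)=0$ for all $\eta\in W$.

Choose a new basis of $N$ with $u=n_{12}$, and write $x=\sum\omega_in_i$. The last condition says that $a\wedge\omega_3=a\wedge\omega_4=0$. Consequently
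$$[(a\wedge A)\otimes\langle n_1,n_2\rangle,\;x]=(a\wedge A\wedge X)\otimes u.$$
By closeness to $x_0$, the space $X$ contains a form that has rank $4$ modulo $a$. So the right side is $(a\wedge\Lambda^3A)\otimes u=\mathrm{Hom}(A/\mathbb Ca,\mathbb Cu)$, as claimed.

*Adjoint case.* Choose $a$ with $y(a)$ non-isotropic, and put $H=\operatorname{Ann}a$. View $x$ in $\Lambda^3A^*\otimes N$ and take $z\in\Lambda^2H\otimes N^*$. We have $[z,\mathfrak g_3]\subset H\otimes\Lambda^2N$. So all higher terms of (1) for $x$ lie in $\Lambda^3H\otimes N$. By Proposition 3(A), $x$ can be moved into this subspace, where it is ample.

### Case 9: $\mathsf A_6+\mathsf A_1$

Here $x\in\Lambda^2A\otimes C$ and $y\in\Lambda^4A=\Lambda^3A^*$ are non-ample. By Lemma 2, $x$ is not tame.

We write only the indices of basis multivectors. The trivectors involving all seven variables form five orbits (see [KW2]):
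$$123+145+167,\qquad 123+145+167+246,$$
$$123+456+147,\qquad 123+456+147+257,\qquad 123+456+147+257+367 .$$
Each has a contraction of rank $6$. Use the first dual basis vector in the upper row, and the sum of the first and fourth in the lower row. The last orbit is open, and it is ample by (F3).

*Coadjoint case.* Degenerate $x$ to the special pencil $\langle12+34,15\rangle$. Its product with $\Lambda^2A$ contains $2345+1267+3467+1457+1356$. Up to signs, the dual trivector is $167+345+125+236+247$. This is the last normal form after renumbering. So $x$ controls $y$.

*Adjoint case.* If $e_4\ne0$, it moves $y$ into a face $E=\Lambda^4A_6$, and $[E,E]=0$.

If $e_4=0$ and $e_3\ne0$, we can change $y$ by $\alpha\wedge\Lambda^2A^*$ for some $\alpha\ne0$. Reduce $y$ to six variables. It is then ample or conjugate to $\phi$, which we may write as $456+257+367$ with $\alpha=a^1$. In the latter case add $123+147$.

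Let $e_3=e_4=0$. The move $y\to x$ adds $(y\wedge\Lambda^2A^*)\otimes C$ to $x\in\Lambda^5A^*\otimes C$. If $i_ay$ has rank $6$, multiplication by it maps $\Lambda^2\operatorname{Ann}a$ onto $\Lambda^4\operatorname{Ann}a$. So $x$ can be moved into $\Lambda^5\operatorname{Ann}a\otimes C$, where it is ample.

Otherwise $y$ is of type $\phi$ in six variables. In a suitable basis, $y\wedge\Lambda^2A^*$ corresponds to $a_7\wedge A+\{i_\alpha\phi\}\subset\Lambda^2A$, with $\phi\in\Lambda^3A_6$. Reduce $x$ to $\Lambda^2A_6$ and apply Proposition 5(B).

### Case 10: $\mathsf A_4+\mathsf A_2+\mathsf A_1$

Here
$$x\in A\otimes B\otimes C,\qquad y\in\Lambda^2A\otimes B^*,\qquad w=e_3\in\Lambda^3A\otimes C=\Lambda^2A^*\otimes C .$$
Since $C$ does not occur in $y$, the element $e$ is good if $x$ is ample and $w$ is tame.

**Coadjoint case.** Suppose that $x$ is ample. Then $y$ is not, so some $y(b)$ has rank $4$. For $z\in A\otimes b\otimes C$ we have $[z,[z,x]]=0$. By Proposition 3(B), such a move can make $w$ tame.

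So $x$ is non-ample, and $x(\alpha)$ has rank $2$ for generic $\alpha\in A^*$. By Proposition 3(A), the move $x\to w$ puts $w$ into $\Lambda^3(\ker\alpha)\otimes C$, where it is ample. This move fixes $x$ and $y$. It therefore suffices to make $x$ and $y$ compatible first.

If $x$ is a tangent, they are compatible by Lemma 2 with $F=C$. If $x$ is a hook, Proposition 3(A) moves $y$ into $\Lambda^2(\ker\alpha)\otimes B^*$, and Proposition 6 applies.

Otherwise $x$ degenerates to the tensor of Proposition 2(A). The bracket of that tensor with $(a_4b_1+a_5b_3)c_2+(a_4b_3+a_3b_1)c_1$ has image
$$\{t_1(a_{25}\pm a_{14})+t_2(a_{34}\pm a_{15})+t_3(a_{24}\pm a_{13})\}.$$
Its sub-Pfaffians include $\pm t_3^2$, $\pm t_2^2$ and $\pm t_1^2\pm t_2t_3$. So this plane misses $\Sigma$. By Lemma 1(D) and the Specialization Lemma, $x$ controls $y$.

**Adjoint case.**

*Step 1.* If $e_5\ne0$, use $5\to w,x$. The first move removes one form of $w$, and the second is justified by Proposition 4(A). So $e_5=0$ in all conjugates. This forces $e_6=0$. Now $w\to x$ is linear and fixes $w$.

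*Step 2.* The element $w$ controls $x$ unless it is zero or a single decomposable form. Indeed, a form of rank $4$ removes one matrix of $x$. If $w=a^{53}c_1+a^{54}c_2$ is a line on $\Sigma$, the move adds
$$B\otimes\bigl(\langle a_1,a_2\rangle\otimes C+\mathbb C(a_4c_1\pm a_3c_2)\bigr),$$
and Proposition 4(B) applies.

*Step 3.* If $e_4\ne0$, we can change $w$ by $(\alpha\wedge A^*)\otimes C$ for some $\alpha\ne0$. Reduce $w$ to the exterior square of a complement of $\alpha$. If the result is zero or a single decomposable form, add a term that turns it into a line on $\Sigma$. In every case $w$ is now tame and controls $x$. Hence $e_4=0$.

*Step 4.* Suppose that $w$ is not tame. For the special pencil, the product of its image with $A^*$ has the complement $\langle a^{235},a^{245}\rangle$ in $\Lambda^3A^*$. This complement consists of decomposable elements. By the Specialization Lemma, $w$ controls $y$. Use $w\to y,x$.

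So $w$ is tame. By Step 2, it is zero or a single decomposable form. In particular $w$ is always ample, and $y$ never is.

*Step 5.* Let $w=a^{45}c_1$. The move $w\to x$ adds $A_3\otimes B\otimes c_1$, where $A_3=\langle a_1,a_2,a_3\rangle$. We arrange the hypotheses of Proposition 4(C) by moves of weight $-1$, which fix $w$.

For $z=t\sum_{i\le3}a^ib^ic_2$, the term $[z,[z,w]]$ is a non-zero multiple of $t^2\sum_{i\le3}a_ib_ic_2$. So $\operatorname{rk}M_2=3$ for large $t$.

Let bars denote reduction modulo $A_3$. Suppose that the image of $\bar x$ is a line on $\Sigma$. Then $\bar x=Mc$ or $\bar x=M'b$, where $M\in\bar A\otimes B$ or $M'\in\bar A\otimes C$ has rank $2$. The locus of such tensors is smooth at $\bar x$, with tangent space
$$M\otimes C+\bar A\otimes B\otimes c,\qquad\text{resp.}\qquad M'\otimes B+\bar A\otimes b\otimes C.$$
This space contains $m\otimes C$ only if $m\in\mathbb CM$, resp. $m\in\bar A\otimes b$.

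Since $y$ is non-ample, its image is not in $\Lambda^2A_3$. So some contraction of $y$ has a non-zero class $u\in\bar A\otimes B^*$. The first-order variations $\overline{[z,y]}$ include $(u\wedge B^*)\otimes C$. The space $u\wedge B^*\subset\bar A\otimes B$ has dimension at least $2$ and is not contained in $\bar A\otimes b$. Hence a small move takes $\bar x$ off this locus while keeping $\operatorname{rk}M_2=3$. Proposition 4(C) now makes $x$ ample.

*Step 6.* Let $w=0$. Then $y\to x$ is linear and fixes $y$.

Suppose first that $y\in\Lambda^2A_4\otimes B^*$. Write $x=ap+x'$ with $a\notin A_4$, $p\in B_2\otimes C$ and $x'\in A_4\otimes B\otimes C$. Choose $b\notin B_2$ such that $y(b)$ has rank $4$. As in Case 4, move $x'$ into $A_4\otimes b\otimes C$. Then $x$ is a hook, and Proposition 6 applies.

Otherwise the image of $y$ contains a non-tame pencil. So $y$ degenerates to a special pencil $y_0=\omega b^1+\omega'b^2$. Regard $x$ as a map $B^*\otimes C^*\to A$. The space $W_0=[\mathfrak g_{-1},y_0]$ contains $A\otimes b_3\otimes C$. By Proposition 3(C), it also contains a map that is injective on $\langle b^1,b^2\rangle\otimes C^*$.

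Therefore $W_0$ contains a map of rank $4$ with a generic two-dimensional kernel $K$. This map is a generic $4\times3$ pencil. It is ample, and its orbit is open among the maps of rank $4$. The normal space of the orbit is $\mathrm{Hom}(K,A/\text{image})$, and $A\otimes b_3\otimes C$ surjects onto it. So the intersection is transversal, and the Specialization Lemma shows that $y$ controls $x$.

This completes the proof of Theorem 1. ∎

## §4. Table

The vertices $1,\dots,7$ of $\mathsf E_8$ form a chain, and vertex $8$ is joined to vertex $5$. The second column gives the number of $P$ in [Te2] and the vertices not belonging to $L$. Number 40 is the maximal parabolic subgroup of $\mathsf E_7$ at the branch vertex.

Exponents of exterior powers are taken modulo the dimension. The symbol $S^{[k]}$ means $\mathbb C,S,V,S^*$ for $k\equiv0,1,2,3\pmod4$, where $V=\mathbb C^{10}$. Put
$$R(m,n)=\{(i,0):0<|i|\le m\}\cup\{(i,\pm1):|i|\le n\}\cup\{(0,\pm2)\}.$$
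Cases 1–4 are obtained by restricting $\mathsf E_8$ to $\mathsf E_7+\mathsf A_1$, and Cases 5–6 by restricting it to $\mathsf A_4+\mathsf A_4$. Cases 7–10 are the gradings by one simple root.

| Case | $P$ | Type of $L$ | Weights | $\mathfrak g_{(i,j)}$ or $\mathfrak g_i$ |
|---|---|---|---|---|
| 1 | 49 {1,7} | $\mathsf D_6$ | $R(2,1)$ | half-spinors at $(\pm1,0)$, $(0,\pm1)$; $\mathbb C^{12}$ at $(\pm1,\pm1)$; otherwise $\mathbb C$ |
| 2 | 45 {1,3}, 46 {2,3}, 52 {2,7} | $\mathsf D_5+\mathsf A_1$ | $R(2,2)$ | $S^{[i+2j]}\otimes\Lambda^{i+j}C$ |
| 3 | 47 {1,6}, 48 {6,8}, 53 {2,8} | $\mathsf A_5+\mathsf A_1$ | $R(3,2)$ | $\Lambda^{2i+3j}A\otimes\Lambda^iC$, $\dim A=6$ |
| 4 | 41 {3,6}, 42 {4,6}, 43 {1,5}, 44 {4,5}; 40 | $\mathsf A_3+\mathsf A_2+\mathsf A_1$ | $R(4,3)$ | $\Lambda^{i+2j}A\otimes\Lambda^iB\otimes\Lambda^{i+j}C$, $\dim A=4$ |
| 5 | 38 {2,5}, 39 {3,5} | $2\mathsf A_2+2\mathsf A_1$ | $(i,j)\ne0$ with $-2\le i,j\le2$; $(\pm3,0)$, $(0,\pm3)$ | $\Lambda^{i+j}B\otimes\Lambda^{i-j}B'\otimes\Lambda^iC\otimes\Lambda^jC'$ |
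| 6 | 50 {2,4}, 51 {2,6}, 56 {5,6}, 57 {5,7} | $\mathsf A_4+2\mathsf A_1$ | $(1,0)$, $(2,0)$, $(1,-1)$, $(1,1)$, $(2,1)$, $(2,2)$, $(3,2)$, their transposes and negatives | $\Lambda^{2i+2j}A\otimes\Lambda^iC\otimes\Lambda^jC'$, $\dim A=5$ |
| 7 | 54 {3} | $\mathsf D_5+\mathsf A_2$ | $\pm1,\dots,\pm4$ | $S^{[i]}\otimes\Lambda^iB$ |
| 8 | 55 {4} | $\mathsf A_4+\mathsf A_3$ | $\pm1,\dots,\pm5$ | $\Lambda^{2i}A\otimes\Lambda^iN$, $\dim A=5$, $\dim N=4$ |
| 9 | 59 {6} | $\mathsf A_6+\mathsf A_1$ | $\pm1,\dots,\pm4$ | $\Lambda^{2i}A\otimes\Lambda^iC$, $\dim A=7$ |
| 10 | 58 {5} | $\mathsf A_4+\mathsf A_2+\mathsf A_1$ | $\pm1,\dots,\pm6$ | $\Lambda^iA\otimes\Lambda^iB\otimes\Lambda^iC$, $\dim A=5$ |
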